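\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\alg}{\mbox{\textsc{alg}}}
\newcommand{\pr}{\mbox{\textsc{ooebp}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Simpler algorithms for ordered open end bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Ordered Open End Bin Packing, a sequence of items is packed in its
given order, and a bin accepts items until its load reaches $1$.
Balogh, Epstein, and Levin proved that the offline problem has an
asymptotic polynomial time approximation scheme, and that an asymptotic
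competitive ratio of approximately $1.691561$ can be achieved online.
We give short, self-contained proofs of both results. Our scheme does
not guess a partition of the sequence and does not solve an integer
program. Our online algorithm is new, and its analysis gives the smaller
ratio $\frac53$.
\end{abstract}

\section{Introduction}

An input of Ordered Open End Bin Packing (\pr) is a sequence of items
$1,2,\ldots,n$, where item $j$ has a rational size $s_j\in(0,1]$. Items
of size $1$ are called \emph{$1$-items}. A set of items is a valid bin if
its total size, not counting its item of largest index, is below $1$.
The goal is to partition the items into as few valid bins as possible.
An offline algorithm sees the whole sequence, while an online algorithm
has to pack each item before it sees the next one.

We write \opt\ for the optimal cost and \alg\ for the cost of the
algorithm under discussion. If $\alg\le\rho\cdot\opt+O(1)$ for all
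inputs, then the asymptotic approximation ratio (for an online
algorithm, the asymptotic competitive ratio) is at most $\rho$. An
asymptotic polynomial time approximation scheme (APTAS) provides, for
every fixed $\eps>0$, a polynomial time algorithm whose ratio is at most
$1+\eps$.

Open end bin packing has several variants, which differ in the item that
is allowed to overload a bin and in whether an offline solution may
reorder the input \cite{Zhang98,LDY01,EL08}; see \cite{E21} for an
overview. The ordered variant is due to Yang and Leung \cite{YL03}, and
an exact algorithm for it was given by Ceselli and Righini \cite{CR08}.
Next Fit has competitive ratio $2$ \cite{LDY01}.

The closest earlier work is that of Balogh, Epstein, and Levin
\cite{BEL21}, which contains two theorems. The first is that \pr\ has an
APTAS. The scheme guesses a partition of the sequence into intervals,
rounds the large items and the amounts of small items in each interval,
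and solves an integer program of fixed dimension. The second is an upper
bound of $R\approx1.691561$ on the asymptotic competitive ratio for
general inputs, which may contain $1$-items. Its proof uses five tuned
parameters and a numerical examination of sixteen types of bins. That
paper also shows that no algorithm of the class it considers has a ratio
below $R$, and that no online algorithm has a ratio below $1.630483$. We
are not aware of later improvements or of simpler proofs.

\paragraph{Our results.}
We prove both theorems from first principles, the second with a better
constant. In both proofs we separate the last item of a bin, its
\emph{lid}, from the other items, its \emph{body}.

In Section~\ref{sec:off} we present an APTAS. It cuts the sequence into
blocks by counting large items, enumerates the packings of the rounded
large items, and adds the small items greedily from last to first. This
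is the outline of the scheme of Fernandez de la Vega and Lueker
\cite{FL81} for classic bin packing. The repacking of small last items,
the shifting of last items between bins, and the use of linear grouping
separately in each interval come from \cite{BEL21}. The simplification
is that the intervals can be fixed in advance and that the small items
need no rounding.

In Section~\ref{sec:on} we present an online algorithm with
$\alg\le\frac53\cdot\opt+14$. Since $\frac53<R$, this implies the upper
bound of \cite{BEL21}, by a different algorithm. We use the size classes
of Harmonic \cite{LL85}, and fixed fractions of items in the spirit of
\cite{RBLL89,BEL21}. From \cite{BEL21} we also take the bins that wait
for a last item, and the idea of changing the weight function at the
last item that finds no such bin. The new ingredients are that the
algorithm decides on the role of an item before choosing a bin for it,
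and that a counter fed by the smaller items makes this decision for
items of sizes in $[\frac12,1)$. As a result, linear estimates suffice
for the analysis. We do not revisit the lower bounds of \cite{BEL21} or
its separate bound for inputs without $1$-items.

\section{An APTAS for offline \pr}\label{sec:off}

Let $\frac1\eps\ge3$ be an integer, and let $k=\frac1{\eps^2}$. An item
is \emph{large} if its size is at least $\eps$, and \emph{small}
otherwise. Let $N$ be the number of large items. A valid bin has load
below $2$, so
\begin{equation}\label{eq:N}
N\le \frac{2}{\eps}\cdot\opt .
\end{equation}
The number of bins of a packing $P$ is denoted by $|P|$.

\subsection{The rounding step}

Let $g=\lfloor N/k^2\rfloor+1$. Cut the input into at most $k$
\emph{blocks} of consecutive items, each containing at most $kg$ large
items. In each block, list the large items by non-increasing size, and
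cut the list into at most $k$ \emph{groups} of $g$ items, where the last
group may be smaller. The \emph{rounded size} of a large item is the
largest size in its group. The rounded size of a small item is its size.

\begin{definition}
A packing is \emph{layered} if each bin consists of a (possibly empty)
body and at most one lid, where the rounded sizes in the body add up to
less than $1$, and the lid is a large item whose block is later than the
block of every item of the body.
\end{definition}

Every bin of a layered packing is valid for the original input.

\begin{lemma}\label{lem:layered}
There is a layered packing of the input with at most
$(1+5\eps)\opt+2k+1$ bins.
\end{lemma}
\begin{proof}
Take an optimal packing, and let the last item of each bin be its lid.
We modify the packing three times.

First, move the small lids into the bodies of new bins, at most
$\frac1\eps$ to a bin. This takes at most $\eps\cdot\opt+1$ bins.

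Second, let $\ell_1<\ell_2<\cdots$ be the remaining lids, which are all
large. Replace each lid $\ell_i$ by $\ell_{i+kg}$, or by nothing if there
is no such lid, and make each of the first $kg$ lids the lid of a new
bin. No block contains $kg+1$ large items. Hence $\ell_{i+kg}$ lies in a
later block than $\ell_i$, and therefore in a later block than every
item of its new body.

Third, consider the sorted list of each block. For every $i>g$, put the
$i$th item of the list in the place that was held by the $(i-g)$th item,
and make each item of the first group the lid of a new bin. An item that
takes over a place belongs to the same block as the previous occupant,
and its rounded size is at most the original size of that occupant. Thus
the packing is now layered.

The second and third modifications add at most $kg$ bins each, and by
(\ref{eq:N}) we have $kg\le N/k+k\le2\eps\cdot\opt+k$.
\end{proof}

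\subsection{The enumeration step}

The \emph{pattern} of a bin specifies the groups of the large items in
its body, with multiplicities, and the group of its lid, if it has one.
There are at most $k^2$ groups, and a body has at most $\frac1\eps-1$
large items. So there are at most $Q=(k^2+1)^{1/\eps}$ patterns.

Items of one group have the same block and the same rounded size.
Therefore, up to exchanging items within groups, a layered packing of
the large items alone is determined by the number of bins of each
non-empty pattern. We try all of the at most $(n+1)^Q$ possibilities for
these numbers. We keep those that use every group exactly as many times
as it has items, and use only patterns allowed in a layered packing. The
resulting packings of the large items are called \emph{candidates}.

\subsection{The completion step}

Given a candidate, we insert the small items \emph{in decreasing order
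of index}. Each is added to the body of any bin for which the packing
remains layered. If there is no such bin, the item starts the body of a
new bin without a lid.

\begin{lemma}\label{lem:greedy}
Let $P$ be a layered packing of the input. Delete its small items and
then its empty bins, and apply the completion step. The result has at
most $\frac{|P|}{1-\eps}+1$ bins.
\end{lemma}
\begin{proof}
This is clear if no new bin is opened. Otherwise, let $j$ be the item
that opens the last new bin. Call a bin \emph{early} if it has a lid in
the block of $j$ or in an earlier block, and \emph{late} otherwise.
Suppose that $P$ has $a$ early bins and $b$ late bins. All lids are
large, so just before $j$ is inserted there are also $a$ early bins. Let
$b'$ be the number of late bins at that time.

Since $j$ fits into none of these $b'$ bodies, each of them has rounded
size above $1-\eps$. Moreover, $P$ packs every item of these bodies into
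the body of a late bin. For a large item this holds because it was not
moved. For a small item it holds because its index exceeds $j$, so it
cannot be in the body of an early bin, and it is not a lid. Comparing
total rounded sizes gives $(1-\eps)b'\le b$. The result has
$a+b'+1\le\frac{a+b}{1-\eps}+1$ bins.
\end{proof}

The scheme completes every candidate and returns a cheapest result. For
fixed $\eps$ this takes polynomial time. Up to exchanges within groups,
one candidate is obtained from the packing of Lemma~\ref{lem:layered} by
deleting the small items. By Lemma~\ref{lem:greedy} and
$\eps\le\frac13$,
\[
\alg\le\frac{(1+5\eps)\opt+2k+1}{1-\eps}+1
\le(1+9\eps)\opt+\frac{3}{\eps^2}+3 .
\]
This proves the first theorem.

\begin{theorem}\label{thm:off}
There is an APTAS for \pr.
\end{theorem}

\paragraph{A remark on the running time.}
Although Theorem~\ref{thm:off} does not require it, the exponent of $n$
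can be made independent of $\eps$. Let $q=\lfloor\eps^3N/Q\rfloor+1$, and
take the packing of Lemma~\ref{lem:layered}. For each pattern with a
non-empty body, select fewer than $q$ of its bins so that the number of
its other bins is divisible by $q$. Make every large item of a selected
bin the lid of a new bin. This adds at most
$Q(q-1)/\eps\le2\eps\cdot\opt$ bins. Now each such pattern has at most
$Q/\eps^3+1$ possible multiplicities, and these determine the
multiplicities of the patterns consisting only of a lid. So the number
of candidates to be tried depends only on $\eps$. The ratio remains
$1+O(\eps)$, and $f(\eps)\cdot n^2$ arithmetic operations suffice, for
some function $f$.

\section{An online algorithm for \pr\ with $\boldsymbol{1}$-items}\label{sec:on}

The $1$-items form class $0$. For $1\le i\le6$, class $i$ contains the
items with sizes in $[\frac1{i+1},\frac1i)$. Class $7$ contains the items
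with sizes below $\frac17$. We attach the following numbers to item $j$.
\begin{itemize}
\item If its class is $i\in\{1,\ldots,6\}$, let $r_j=\frac1{i+1}$ and
$h_j=\frac1i$. For class $7$, let $r_j=s_j$ and $h_j=\frac76s_j$. For
class $0$, let $r_j=h_j=0$. In all cases $r_j\le s_j$.
\item Let $p_j=1,\frac16,\frac1{16}$ for classes $0,2,3$, respectively,
and let $p_j=0$ for the other classes.
\item Let $v_j=(1-p_j)h_j$, \ $c_j=v_j-\frac{10}9r_j$, \ and
$w_j=p_j+c_j$. We call $c_j$ the \emph{credit} of item $j$.
\end{itemize}
A $1$-item has $v_j=c_j=0$ and $w_j=1$. The values for the other classes
are given in Table~\ref{tab}. In particular, credits are non-negative,
and $w_j\le1$ for every item. The constants $\frac{10}9$ and $\frac54$
were chosen because
$\frac{10}9(1+\frac12)=\frac54(1+\frac13)=\frac53$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccccc}
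class & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ and $7$\\ \hline
$v_j/r_j$ & $2$ & $5/4$ & $5/4$ & $5/4$ & $6/5$ & $7/6$\\
$c_j/r_j$ & $8/9$ & $5/36$ & $5/36$ & $5/36$ & $4/45$ & $1/18$\\
$w_j/r_j$ & $8/9$ & $23/36$ & $7/18$ & $5/36$ & $4/45$ & $1/18$
\end{tabular}
\caption{The values $v_j$, $c_j$, and $w_j$ relative to $r_j$.}\label{tab}
\end{table}

The algorithm keeps a counter, which is initially $0$. When item $j$
arrives, $c_j$ is added to the counter. The item is then declared to be
a \emph{lid} or a \emph{body item}, as follows.
\begin{itemize}
\item Every $1$-item, every sixth item of class $2$, and every sixteenth
item of class $3$ is a lid.
\item An item of class $1$ is a lid if the counter is at least $1$, and
in this case $1$ is subtracted from the counter.
\item All other items are body items.
\end{itemize}
The counter is never negative. Each bin is \emph{active}, \emph{ready},
or \emph{closed}, and the item is packed according to its role.
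\begin{itemize}
\item A body item of class $i$ goes into the active bin of class $i$,
which is opened if there is none. For $i\le6$, this bin becomes ready
once it has $i$ items. For $i=7$, it becomes ready once its load is at
least $\frac67$.
\item A lid goes into a ready bin of any class if one exists, and into a
new bin otherwise. Its bin becomes closed, and receives no more items.
\end{itemize}
Active and ready bins have loads below $1$, so the packing is valid.
When a bin becomes ready, the values $h_j$ of its items add up to at
least $1$. After each item is packed there are at most six active bins,
since a bin of class $1$ becomes ready immediately.

\paragraph{The partition of the input.}
Let $t$ be the last lid that is packed into a new bin, and let $t=0$ if
there is none. Let $u$ be the last body item of class $1$ after $t$, and
let $u=t$ if there is none. Let $L$ be the number of lids among the items
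$1,\ldots,t$, and let $H$ be the sum of $h_j$ over all body items $j>t$.

\begin{claim}\label{cl:cost}
We have $\alg\le L+H+12$.
\end{claim}
\begin{proof}
Just after the first $t$ items are packed, no bin is ready. So there are
$L$ closed bins and at most six other bins. Every bin opened later is
opened by a body item, and contains only items $j>t$. All but at most
six of these bins become ready at some time, and each one that does
contributes at least $1$ to $H$.
\end{proof}

\paragraph{The weight function.}
We define the weight of item $j$ by
\[
y_j=\begin{cases}
w_j & \text{if } j\le t,\\[2pt]
\frac{10}9r_j & \text{if } t<j\le u,\\[2pt]
\frac54r_j & \text{if } j>u \text{ and the class of $j$ is at least } 2,\\[2pt]
0 & \text{otherwise.}
\end{cases}
\]

\begin{claim}\label{cl:alg}
We have $L\le\sum_{j\le t}y_j$ and $H\le\sum_{j>t}y_j+2$.
\end{claim}
\begin{proof}
Among the first $t$ items, the number of lids of classes $0,2,3$ is at
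most $\sum_{j\le t}p_j$. The number of lids of class $1$ is at most
$\sum_{j\le t}c_j$, because the counter is non-negative. This proves the
first inequality.

For the second one, note that any $m$ successive items of class $2$
include at most $\frac56m+1$ body items, and any $m$ successive items of
class $3$ include at most $\frac{15}{16}m+1$ body items. Hence the
contribution of classes $2,\ldots,7$ to $H$ is at most
\begin{equation}\label{eq:rest}
\sum_{j>t,\ \text{class}\,\ge2}v_j+\frac12+\frac13 .
\end{equation}
If $u>t$, then the counter is non-negative after the first $t$ items,
and it is below $1$ after item $u$, since $u$ is a body item of class
$1$. So at least $\sum_{t<j\le u}c_j-1$ items of class $1$ in $(t,u]$
are lids. This also holds, trivially, if $u=t$. Items of class $1$ have
$h_j=v_j=1$, and none of them after $u$ is a body item. Hence the
contribution of class $1$ to $H$ is at most
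\begin{equation}\label{eq:one}
\sum_{t<j\le u,\ \text{class}\,1}v_j-\sum_{t<j\le u}c_j+1 .
\end{equation}
Adding (\ref{eq:rest}) and (\ref{eq:one}), and recalling that $v_j=0$ for
$1$-items, we get
\[
H\le\sum_{t<j\le u}(v_j-c_j)+\sum_{j>u,\ \text{class}\,\ge2}v_j+2 .
\]
Finally, $v_j-c_j=\frac{10}9r_j$ for all items, and $v_j\le\frac54r_j$ for
classes $2,\ldots,7$.
\end{proof}

\begin{claim}\label{cl:w}
If a set $S$ of items has total size below $1$, then
$\sum_{j\in S}w_j\le\frac23$.
\end{claim}
\begin{proof}
The set contains no $1$-item, and we use the last row of
Table~\ref{tab}. If it has no item of class $1$, the sum is at most
$\frac{23}{36}<\frac23$. Otherwise it has exactly one such item, for
which $w_j=\frac49$, and the other items have total size below
$\frac12$. If none of them is of class $2$, the sum is at most
$\frac49+\frac7{18}\cdot\frac12=\frac{23}{36}$. If one of them is of
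class $2$, it has $w_j=\frac{23}{108}$. The rest then have total size
below $\frac16$, so they belong to classes $6$ and $7$, and the sum is at
most $\frac49+\frac{23}{108}+\frac1{18}\cdot\frac16=\frac23$.
\end{proof}

\begin{claim}\label{cl:opt}
The total weight of the items of any valid bin is at most $\frac53$.
\end{claim}
\begin{proof}
Let $e$ be the last item of the bin, and let $S$ be the set of its other
items. These items precede $e$ and have total size below $1$, so none of
them is a $1$-item. By Table~\ref{tab}, every $j\in S$ has
$w_j\le\frac89r_j$. Thus $y_j\le\frac54s_j$ for every $j\in S$, and
$y_j\le\frac{10}9s_j$ if also $j\le u$.
\begin{itemize}
\item If $e\le t$, then $y_e\le1$, and by Claim~\ref{cl:w} the total is
at most $1+\frac23=\frac53$.
\item If $t<e\le u$, then $y_e\le\frac{10}9\cdot\frac12$, and the total
is at most $\frac59+\frac{10}9=\frac53$.
\item If $e>u$, then $y_e\le\frac54\cdot\frac13$, and the total is at
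most $\frac5{12}+\frac54=\frac53$.
\end{itemize}
This covers all cases.
\end{proof}

Claims~\ref{cl:cost} and~\ref{cl:alg} give $\alg\le\sum_jy_j+14$.
Applying Claim~\ref{cl:opt} to the bins of an optimal packing gives
$\sum_jy_j\le\frac53\cdot\opt$. We have proved the second theorem.

\begin{theorem}\label{thm:on}
For every input of \pr, with or without $1$-items, the online algorithm
of this section uses at most $\frac53\cdot\opt+14$ bins. In particular,
its asymptotic competitive ratio is at most $\frac53<R$.
\end{theorem}

\subsection*{A tight example for the algorithm}

Let $K\ge14$ be a multiple of $7$, and let $m$ be a positive integer.
Present $m(K-1)$ items of size $\frac1K$, and then $m$ items of size
$\frac12$. We have $\opt\le m$, since $K-1$ items of the first kind and
one of the second kind form a valid bin.

The algorithm puts at most $\frac67K$ items of the first kind into a
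bin, so it opens at least $\frac76m(1-\frac1K)$ bins for them. The total
credit of the input is at most $\frac m{18}+\frac{4m}9=\frac m2$. So at
least $\frac m2$ items of size $\frac12$ are body items, and each of them
opens another bin. Thus $\alg\ge(\frac53-\frac7{6K})m$. Letting $m$ and
$K$ grow shows that the asymptotic competitive ratio of the algorithm is
exactly $\frac53$.

\begin{thebibliography}{10}

\bibitem{BEL21}
J.~Balogh, L.~Epstein, and A.~Levin.
More on ordered open end bin packing.
\emph{Journal of Scheduling}, 24(6):589--614, 2021. arXiv:2010.07119.

\bibitem{CR08}
A.~Ceselli and G.~Righini.
An optimization algorithm for the ordered open-end bin-packing problem.
\emph{Operations Research}, 56(2):425--436, 2008.

\bibitem{E21}
L.~Epstein.
Open-end bin packing: new and old analysis approaches.
arXiv:2105.05923, 2021.

\bibitem{EL08}
L.~Epstein and A.~Levin.
Asymptotic fully polynomial approximation schemes for variants of
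open-end bin packing.
\emph{Information Processing Letters}, 109(1):32--37, 2008.

\bibitem{FL81}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\varepsilon$ in linear time.
\emph{Combinatorica}, 1(4):349--355, 1981.

\bibitem{LL85}
C.~C. Lee and D.~T. Lee.
A simple on-line bin-packing algorithm.
\emph{Journal of the ACM}, 32(3):562--572, 1985.

\bibitem{LDY01}
J.~Y.-T. Leung, M.~Dror, and G.~H. Young.
A note on an open-end bin packing problem.
\emph{Journal of Scheduling}, 4(4):201--207, 2001.

\bibitem{RBLL89}
P.~Ramanan, D.~J. Brown, C.~C. Lee, and D.~T. Lee.
On-line bin packing in linear time.
\emph{Journal of Algorithms}, 10(3):305--326, 1989.

\bibitem{YL03}
J.~Yang and J.~Y.-T. Leung.
The ordered open-end bin-packing problem.
\emph{Operations Research}, 51(5):759--770, 2003.

\bibitem{Zhang98}
G.~Zhang.
Parameterized on-line open-end bin packing.
\emph{Computing}, 60(3):267--274, 1998.

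\end{thebibliography}

\end{document}
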